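\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{On the uniqueness of Steiner minimal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold or a smooth and strictly convex normed space, of finite dimension $d \geq 2$. A shortest connected network containing $n$ given points of $M$ is called a Steiner minimal tree. We prove that this tree is unique for almost every choice of the points, and that the exceptional configurations are covered by countably many Lipschitz hypersurfaces. This was known in the Euclidean plane and had been left open in $\mathbb{R}^d$ for $d \geq 3$. We deduce it from a criterion valid for every configuration: if all Steiner minimal trees exert the same forces on the given points, then there is only one such tree. The proof compares two estimates on the number of pieces in which two trees differ. We also show that, for a generic configuration in $\mathbb{R}^d$ with $d \geq 3$, different locally minimal trees have different lengths.
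\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be either a complete connected Riemannian manifold, or a finite-dimensional real normed space which is smooth and strictly convex. We assume that $d=\dim M \geq 2$. A \emph{segment} is a shortest path between two points of $M$. A \emph{configuration} is a sequence $x=(x_1, \ldots, x_n)$ of $n \geq 2$ different points of $M$, which are called \emph{terminals}. A \emph{network} for $x$ is a connected union of finitely many segments that contains all the terminals. Writing $|G|$ for the length of $G$, we put
$$L(x) = \inf \{ |G| \ : \ G \text{ is a network for } x \}.$$
A network of length $L(x)$ is called a \emph{Steiner minimal tree}. A configuration with more than one Steiner minimal tree is called \emph{ambiguous}, and the set of all ambiguous configurations is denoted by $\mathcal{A}_n(M) \subseteq M^n$.

The Steiner problem is among the oldest problems of geometric optimization (see \cite{gilbert}, \cite{ivanovbook}). It has three parts:
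\begin{enumerate}
\item Compute the length $L(x)$.
\item Describe a tree of this length.
\item Decide whether there is only one such tree.
\end{enumerate}
We are concerned with the last part. Ambiguous configurations exist, the vertices of a square being the standard example. One expects that a small perturbation will break every tie. The difficulty is that the lengths of two competing trees are implicitly defined functions of $x$, and they could coincide on a whole open set.

For the Euclidean plane this was excluded by Ivanov and Tuzhilin (\cite{ivanov}), who proved that $\mathcal{A}_n(\mathbb{R}^2)$ is nowhere dense. Oblakov (\cite{oblakov}) showed that two different locally minimal trees in the plane cannot leave all the terminals in the same directions. Edelsbrunner and Strelkova (\cite{edelsbrunner}) studied the space of unambiguous configurations in $\mathbb{R}^d$ and asked whether the ambiguous ones have measure zero. The closest result to ours is due to Basok, Cherkashin, Rastegaev and Teplitskaya (\cite{basok}). They proved that $\mathcal{A}_n(\mathbb{R}^2)$ has Hausdorff dimension at most $2n-1$, and that the same bound holds for the planar configurations with two locally minimal trees of equal length. For an analytic manifold they showed that the latter set either has positive codimension or has non-empty interior, and they gave a surface for which the second possibility occurs. To our knowledge, the question of generic uniqueness has remained open in every Euclidean space of dimension at least three, as well as on general surfaces.

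We answer this question in all dimensions. Each edge of a tree pulls its endpoints with a unit force, and so each Steiner minimal tree $T$ determines a \emph{system of forces} $F(T)$ acting on the terminals. In Section \ref{sectgeneral} we prove the following (see Theorems \ref{twrcriterion} and \ref{twrmain}):
\begin{enumerate}
\item If all Steiner minimal trees for $x$ have the same system of forces, then there is only one of them. This is the case whenever $L$ is differentiable at $x$.
\item The set $\mathcal{A}_n(M)$ is covered by countably many Lipschitz hypersurfaces. In particular, it has measure zero and Hausdorff dimension at most $nd-1$.
\end{enumerate}
No analyticity or curvature assumption is needed, and the bound $nd-1$ is optimal in general. In the Euclidean space the ambiguous configurations lie in an algebraic hypersurface (see Corollary \ref{coreuclid}). In Section \ref{sectposition} we extend this last statement to locally minimal trees in $\mathbb{R}^d$ for $d \geq 3$ (see Theorem \ref{twrlocal}).

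The theme of generic uniqueness through a dual object comes from the work of Kobos and Lewicki (\cite{kobos}) on the uniqueness of minimal projections. They use the Chalmers-Metcalf operator, a dual object shared by all minimal projections onto a given subspace, and they count the pairs supporting it. Linear algebra bounds the size of a minimal support from above and relates it to the size of the set of minimizers (Lemmas 2.2--2.4 in \cite{kobos}). Genericity of the subspace bounds the support from below (Lemma 4.5 in \cite{kobos}). Comparing the two gives generic uniqueness for hyperplanes in polyhedral spaces.

In our setting the shared dual object is the system of forces, and we count the pieces in which two minimal trees differ. Suppose that the intersection of the trees has $m$ components. Linear algebra shows that more than $m$ pieces produce further minimal trees between the given two, while equality of the forces requires at least $m+2$ pieces. The Steiner problem is not convex, so the Carath\'eodory argument of \cite{kobos} is not available, and we use an exchange lemma for hypertrees (Lemma \ref{lemexchange}). The idea of comparing the directions of two trees at the terminals is already present in the planar results of \cite{ivanov}, \cite{oblakov} and \cite{basok}, but we do not use these results.

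The notation and the basic properties of the forces are collected in Section \ref{sectprelim}. A subset of a manifold will be called \emph{thin} if it is covered by countably many sets, each of which is the graph of a Lipschitz function in some local coordinates. A thin set is meagre, has measure zero and has Hausdorff codimension at least one.

\section{Preliminaries on shortest networks and the system of forces}
\label{sectprelim}

We first note that a finite union of segments is a finite graph. Indeed, there is $r>0$ such that two points of this union at distance less than $r$ are joined by only one segment in $M$. If two of the given segments have two common points at distance less than $r$, then both contain the segment between these points. Hence their intersection has finitely many components, each being a point or a segment. After a subdivision we obtain a graph whose edges are segments meeting only at their endpoints. Two edges with a common vertex leave it in different directions, as otherwise they would overlap. We always include the terminals among the vertices.

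Every network contains a tree which passes through all the terminals and has no other leaves. This tree has at most $n-2$ branch points that are not terminals, and they are called \emph{Steiner points}. Replacing the arcs between consecutive terminals and Steiner points with segments does not increase the length. Thus $L(x)$ is the smallest value of finitely many sums of distances, each depending on the positions of at most $n-2$ additional points. As closed balls in $M$ are compact, the infimum is attained. The same reduction shows that a Steiner minimal tree is indeed a tree, that its leaves are terminals, and that the arcs between consecutive terminals and Steiner points are segments.

For a unit tangent vector $u$ at a point $a \in M$, let $u^*$ be the unique functional of norm one on the tangent space with $u^*(u)=1$. In the Riemannian case $u^* = \langle u, \cdot \rangle$. In the normed case $u^*$ is unique because the norm is smooth. Strict convexity gives, in both cases,
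\begin{equation}
\label{injective}
u^*=v^* \quad \Longrightarrow \quad u=v.
\end{equation}
If $z \neq a$ is close to $a$ and lies on a segment leaving $a$ in the direction $u$, then the function $\dist(\cdot, z)$ is differentiable at $a$, with differential $-u^*$.

For a finite union of segments $T$ and a point $a \in M$ we define the \emph{force}
$$F_T(a) = \sum_{u} u^*,$$
where $u$ runs over the directions in which $T$ leaves $a$. The sum is empty if $a \notin T$. If $T$ is a network for $x$, then its \emph{system of forces} is
$$F(T) = (F_T(x_1), \ldots, F_T(x_n)),$$
regarded as a linear functional on the tangent space of $M^n$ at $x$.

A functional $f$ is a \emph{supergradient} of a function $h$ at a point $x$ if, in local coordinates,
$$h(y) \leq h(x) + f(y-x) + o(|y-x|) \quad \text{ as } y \to x.$$
At a point of differentiability the only supergradient is the differential. The following first variation formula is well known.

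\begin{lem}
\label{lemforce}
Let $T$ be a Steiner minimal tree for a configuration $x$. Then:
\begin{enumerate}[(a)]
\item $F_T(a)=0$ for every point $a$ which is not a terminal.
\item $-F(T)$ is a supergradient of $L$ at $x$.
\end{enumerate}
\end{lem}

\emph{Proof.} Let $a \in T$. For every direction $u$ in which $T$ leaves $a$, we choose a point $z_u \in T$ lying close to $a$ in this direction. Given $b$ near $a$, we replace the segments $az_u$ with segments $bz_u$. The new set is connected and its length is at most
$$|T| + \sum_u \big( \dist(b, z_u) - \dist(a, z_u) \big) = |T| - F_T(a)(b-a) + o(|b-a|).$$
If $a$ is not a terminal, then the new set is a network for $x$, and the minimality of $T$ gives (a). To get (b), we perform this operation at all terminals at once, moving $x_i$ to $y_i$. The result is a network for $y$. \qed

Thus the system of forces resembles the Chalmers-Metcalf operator in two ways. First, at a point of differentiability of $L$ it does not depend on the minimizer. Second, it determines the optimal value: in a normed space, summation over the edges gives Maxwell's formula $L(x) = -\sum_{i} F_T(x_i)(x_i)$. To control the configurations with more than one system of forces, we use an argument familiar from the differentiability theory of convex functions (compare \cite{zajicek}).

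\begin{lem}
\label{lemthin}
Let $h$ be a real function on an open set $U \subseteq \mathbb{R}^D$. Then the set of points at which $h$ has two different supergradients is thin.
\end{lem}

\emph{Proof.} For different vectors $a, b \in \mathbb{Q}^D$ and a rational $r>0$, let $E(a, b, r)$ be the set of all $x \in U$ such that
$$h(y)-h(x) \leq \min \{ \langle a, y-x \rangle, \langle b, y-x \rangle \} + \tfrac{1}{4}|a-b| \, |y-x|$$
for all $y \in U$ with $|y-x|<r$. A point with two different supergradients belongs to one of these sets, as we can take $a$ and $b$ close to the supergradients and $r$ small.

Let $x, y \in E(a, b, r)$ and $|y-x|<r$. We add the inequality at $x$ with the vector $a$ to the inequality at $y$ with the vector $b$, and then do the same with $a$ and $b$ interchanged. This gives
$$|\langle a-b, y-x \rangle| \leq \tfrac{1}{2}|a-b| \, |y-x|.$$
Hence every subset of $E(a, b, r)$ of diameter less than $r$ lies in the graph of a Lipschitz function on the hyperplane orthogonal to $a-b$. \qed

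\section{General criterion for the uniqueness of a Steiner minimal tree}
\label{sectgeneral}

In this section we prove the main result. We begin with its combinatorial part.

Let $V$ be a set with $m$ elements and let $H$ be a finite family of non-empty subsets of $V$, with repetitions allowed. The \emph{incidence graph} of $H$ is the bipartite graph on $V \sqcup H$ in which $v$ is joined to $e$ when $v \in e$. We call $H$ \emph{connected} if this graph is connected, and a \emph{hypertree} if it is a tree. Counting the edges of the incidence graph of a hypertree gives
\begin{equation}
\label{incidences}
\sum_{e \in H} \#e = m + \#H - 1.
\end{equation}

When all the sets have two elements, the next lemma follows from the multiple exchange property of bases (\cite{greene}). The estimate used at the end of its proof is the standard bound for the number of non-zeros of a polynomial on the discrete cube (see \cite{alon}).

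\begin{lem}
\label{lemexchange}
Let $H$ and $H'$ be hypertrees on a set $V$ with $m \geq 2$ elements, and let $N=\#H + \#H'$. Then there are at least $2^{N-m+1}$ subfamilies $I \subseteq H \sqcup H'$ such that both $I$ and its complement are connected.
\end{lem}

\emph{Proof.} Let $W \subseteq \mathbb{R}^V$ be the space of vectors whose coordinates sum to zero. For $e \subseteq V$, let $W_e \subseteq W$ consist of the vectors supported in $e$. Thus $\dim W = m-1$ and $\dim W_e = \#e-1$.

A family $I$ is connected if and only if $\sum_{e \in I} W_e = W$. Indeed, if $I$ is connected, then this sum contains the difference of any two coordinate vectors. If it is not, then the sum of the coordinates over one component vanishes on every $W_e$ with $e \in I$, but not on $W$. Together with (\ref{incidences}), this gives two direct sum decompositions
$$W = \bigoplus_{e \in H} W_e = \bigoplus_{e \in H'} W_e.$$
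For $e \in H \sqcup H'$, let $P_e: W \to W_e$ be the projection associated with the decomposition in which $e$ occurs. For $t=(t_e) \in \mathbb{R}^N$ we define
$$A(t) = \sum_{e \in H} t_e P_e - \sum_{e \in H'} t_e P_e, \qquad p(t) = \det A(t).$$
Then $p$ is a polynomial of degree at most $m-1$. Let $\mathbf{1}_I$ denote the indicator vector of a subfamily $I$, and let $I^c$ be its complement. Each of the two systems of projections sums to $\id_W$, and therefore
$$A(\mathbf{1}_H) = \id_W, \qquad A(\mathbf{1}_{I^c}) = -A(\mathbf{1}_I).$$
The range of $A(\mathbf{1}_I)$ is contained in $\sum_{e \in I} W_e$. Consequently, if $p(\mathbf{1}_I) \neq 0$, then both $I$ and $I^c$ are connected.

It remains to count the points of $\{0, 1\}^N$ at which $p$ does not vanish. Replacing each positive power of $t_e$ with $t_e$, we obtain a multilinear polynomial $q$ of degree at most $m-1$ which agrees with $p$ on the cube. It is non-zero, since $p(\mathbf{1}_H)=1$. Let $\prod_{e \in J} t_e$ be a monomial of maximal degree in $q$. If we give arbitrary values $0$ or $1$ to the variables outside $J$, then the coefficient of this monomial does not change. We are left with a non-zero multilinear polynomial in the variables from $J$, and it is non-zero at some point of $\{0, 1\}^J$. Hence $p$ is non-zero at no fewer than $2^{N-\#J} \geq 2^{N-m+1}$ points of the cube. \qed

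Now let $T \neq T'$ be two Steiner minimal trees for the same configuration. We regard them as subgraphs of the finite graph $T \cup T'$, and we put $C=T \cap T'$. The set $C$ contains all the terminals, and so all the leaves of both trees. Let $V$ be the set of connected components of $C$, and let $m=\#V$. The closures of the connected components of $T \setminus C$ and of $T' \setminus C$ will be called the \emph{pieces} of $T$ and of $T'$. Since $|T|=|T'|$, each tree has at least one piece. We denote the total number of pieces by $N$.

A piece is a tree whose leaves are exactly its points lying in $C$. It has at most one leaf in each component of $C$, because $T$ and $T'$ have no cycles. In particular $m \geq 2$. To each piece we assign the set of those components of $C$ which it meets. The pieces of $T$ then form a hypertree $H$ on $V$: the incidence graph is connected because $T$ is connected, and a cycle in it would give a cycle in $T$. In the same way the pieces of $T'$ form a hypertree $H'$.

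The next two lemmas are our counterparts of the two estimates of \cite{kobos} described in the Introduction. The first shows that many pieces produce many minimizers.

\begin{lem}
\label{lemmany}
Let $T \neq T'$ be Steiner minimal trees for a configuration $x$, and let $m$ and $N$ be as above. Then there are at least $2^{N-m+1}$ Steiner minimal trees $G$ for $x$ such that
$$T \cap T' \subseteq G \subseteq T \cup T'.$$
\end{lem}

\emph{Proof.} For $I \subseteq H \sqcup H'$, let $G_I$ be the union of $C$ and the pieces from $I$. Different subfamilies give different sets. If $I$ and $I^c$ are connected, then $G_I$ and $G_{I^c}$ are networks for $x$. Each piece belongs to exactly one of them and $C$ belongs to both, so
$$|G_I| + |G_{I^c}| = |T| + |T'| = 2L(x).$$
Neither network is shorter than $L(x)$, and hence $|G_I|=L(x)$. The conclusion follows from Lemma \ref{lemexchange}. \qed

The second shows that two trees with the same forces differ in many pieces.

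\begin{lem}
\label{lempieces}
Let $T \neq T'$ be Steiner minimal trees for a configuration $x$ such that $F(T)=F(T')$. Then $N \geq m+2$.
\end{lem}

\emph{Proof.} By the assumption and Lemma \ref{lemforce}(a), we have $F_T(a)=F_{T'}(a)$ at every point $a \in M$.

We claim that each component $K$ of $C$ meets at least three pieces. Since $m \geq 2$ and both hypertrees are connected, $K$ meets at least one piece of each tree. Suppose that it meets exactly one of each. Then $T$ leaves $K$ along exactly one edge, at a point $a$ in a direction $u$. Likewise, $T'$ leaves $K$ along exactly one edge, at a point $a'$ in a direction $u'$. All other edges of $T \cup T'$ with an endpoint in $K$ belong to both trees. Therefore
$$0 = F_T(a)-F_{T'}(a) = \begin{cases} u^* & \text{ if } a \neq a', \\ u^*-(u')^* & \text{ if } a=a'. \end{cases}$$
The first case is impossible, as $u^* \neq 0$. In the second case (\ref{injective}) gives $u=u'$, which is impossible for two different edges. This proves the claim.

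Summing over all components and applying (\ref{incidences}) to $H$ and $H'$, we obtain
$$3m \leq (m + \#H - 1) + (m + \#H' - 1) = 2m+N-2,$$
as required. \qed

Comparing the two lemmas gives the criterion.

\begin{twr}
\label{twrcriterion}
Let $M$ be a complete connected Riemannian manifold, or a smooth and strictly convex finite-dimensional normed space. Suppose that all Steiner minimal trees for a configuration $x$ have the same system of forces. Then there is exactly one Steiner minimal tree for $x$. In particular, this holds whenever $L$ is differentiable at $x$.
\end{twr}

\emph{Proof.} Suppose that there are two different Steiner minimal trees for $x$, and let $\Gamma$ be their union. Every Steiner minimal tree contained in $\Gamma$ is a subgraph of $\Gamma$, as its leaves are terminals. So there are only finitely many such trees, and we can choose two different ones $T$ and $T'$ with $|T \cap T'|$ as large as possible.

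By Lemma \ref{lempieces}, this pair satisfies $N \geq m+2$. By Lemma \ref{lemmany}, there are at least eight Steiner minimal trees between $T \cap T'$ and $T \cup T'$. Let $G$ be one of them, different from $T$ and $T'$. Since $|G|=|T'|$, the tree $G$ is not contained in $T'$. Hence it contains an edge of $T$ which does not lie in $T'$. As it also contains $T \cap T'$, we get
$$|T \cap G| > |T \cap T'|,$$
contrary to the choice of the pair. The last statement follows from Lemma \ref{lemforce}(b). \qed

We can now prove that the Steiner minimal tree is generically unique.

\begin{twr}
\label{twrmain}
Let $M$ be a complete connected Riemannian manifold, or a smooth and strictly convex normed space, of finite dimension $d \geq 2$. Then for every $n \geq 2$ the set $\mathcal{A}_n(M)$ is covered by countably many Lipschitz hypersurfaces of $M^n$. In particular, it is meagre, has measure zero and has Hausdorff dimension at most $nd-1$.
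\end{twr}

\emph{Proof.} By Theorem \ref{twrcriterion}, an ambiguous configuration has two Steiner minimal trees with different systems of forces. By Lemma \ref{lemforce}(b), the function $L$ has two different supergradients there. It remains to apply Lemma \ref{lemthin} in countably many charts. \qed

Thus $n$ independent random points with absolutely continuous distributions almost surely have a unique Steiner minimal tree. For the Euclidean norm the conclusion can be made algebraic.

\begin{cor}
\label{coreuclid}
For all $d, n \geq 2$ there is a non-zero polynomial with integer coefficients which vanishes on $\mathcal{A}_n(\mathbb{R}^d)$. In particular, this set is nowhere dense, and every configuration with algebraically independent coordinates has a unique Steiner minimal tree.
\end{cor}

\emph{Proof.} There are finitely many abstract trees with $n$ terminals and at most $n-2$ further vertices. Hence ambiguity of $x$ is expressed by a first order formula of the language of ordered fields, without parameters. By the Tarski-Seidenberg theorem (see \cite{bochnak}), whether $x \in \mathcal{A}_n(\mathbb{R}^d)$ depends only on the signs at $x$ of finitely many non-zero polynomials with integer coefficients. Let $Q$ be their product. The set of ambiguous configurations with $Q(x) \neq 0$ is open. It has measure zero by Theorem \ref{twrmain}, so it is empty. \qed

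The bound $nd-1$ cannot be lowered in general. On the flat torus $\mathbb{R}^d/\mathbb{Z}^d$, a pair of points is ambiguous as soon as one coordinate of their difference equals $\frac{1}{2}$. Some assumption on the norm is also necessary, since in $\ell_1^d$ almost every pair of points is joined by infinitely many shortest polygonal paths.

\section{Locally minimal trees in a general position}
\label{sectposition}

The proof of Lemma \ref{lemmany} relies on global minimality. In view of the surface constructed in \cite{basok}, Theorem \ref{twrmain} cannot be extended to trees that are only locally minimal. In this section we show that such an extension does hold in the Euclidean space $\mathbb{R}^d$, where from now on $d \geq 3$. In analogy with \cite{kobos}, we introduce a notion of general position under which the shared dual object determines the tree. We identify $u^*$ with $u$.

A \emph{locally minimal tree} for $x$ is a tree embedded in $\mathbb{R}^d$ with straight edges, such that the terminals are among its vertices, all other vertices (the Steiner points) have degree three, and any two adjacent edges form an angle of at least $\frac{2\pi}{3}$. The three unit directions at a Steiner point then sum to zero. The underlying abstract tree with labelled terminals is called the \emph{type}. For a given $n$ there are finitely many types.

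A \emph{realization} of a type is a placement of its vertices in $\mathbb{R}^d$ such that all edges have positive length and the three unit directions at every Steiner point sum to zero. A realization does not have to be embedded. If we remove an edge from a tree, then the two remaining components will be called the \emph{sides} of this edge. We say that a realization is in a \emph{general position} if it satisfies the following conditions:
\begin{itemize}
\item[(G1)] At every terminal, no sum of the unit directions of two or more edges is a unit vector.
\item[(G2)] Let $e$ be an edge and let $q$ be an endpoint of $e$ which is a Steiner point. Then, on the side of $e$ containing $q$, no vertex other than $q$ lies on the line of $e$. Moreover, the line of $e$ does not meet the line of any edge on this side that is not incident with $q$.
\end{itemize}

\begin{lem}
\label{lemgeneric}
For almost every configuration $x \in (\mathbb{R}^d)^n$, all realizations with terminals $x$ are in a general position.
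\end{lem}

\emph{Proof.} Let us fix a type with $s$ Steiner points, rooted at the first terminal. Every realization is obtained by making the following choices, in order of distance from the root. We choose the position of the root. For each of the $n-1-s$ edges that leave a terminal away from the root, we choose a non-zero vector. At a Steiner point reached in the direction $u$, we choose a unit vector $\zeta \perp u$ and two positive lengths, and we draw the two new edges in the directions $\frac{1}{2}u \pm \frac{\sqrt{3}}{2}\zeta$.

Each choice has $d$ parameters. Thus the realizations are parametrized by a real analytic manifold $\mathcal{N}$ of dimension $nd$, which is connected because $d \geq 3$. The positions of the terminals define an analytic map $\mathcal{N} \to (\mathbb{R}^d)^n$, and this map sends null sets to null sets.

Failure of the general position implies that one of finitely many analytic functions on $\mathcal{N}$ vanishes. For (G1) these functions have the form $|u_1+\ldots+u_k|^2-1$. For (G2) they are Gram determinants, expressing that a vertex lies on the line of $e$, or that two lines are coplanar. It is therefore enough to show that none of these functions vanishes identically. We use three operations, each of which turns a realization into a realization:
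\begin{enumerate}
\item changing the length of an edge, by translating one of its sides;
\item applying to one side of an edge an isometry which fixes the line of this edge pointwise;
\item applying to one branch at a terminal an isometry which fixes this terminal.
\end{enumerate}
For (G1), operation (3) can make all the directions at a terminal equal.

For (G2), let $w$ be the vertex, or $g$ the edge, under consideration. Let $h$ be the edge by which the path from $w$, or from $g$, arrives at $q$. Under operation (2) applied to $h$, with $w$ or $g$ kept fixed, the direction of $e$ runs over all unit vectors forming the angle $\frac{2\pi}{3}$ with $h$. These vectors span $\mathbb{R}^d$.

In the case of a vertex, we first change the length of $h$ so that $q \neq w$. Then we turn $e$ so that its line misses $w$.

In the case of an edge we have $g \neq h$. We first make $h$ non-parallel to $g$, keeping $g$ fixed. If the other endpoint of $h$ is a terminal, we do this by operation (3). Otherwise we apply operation (2) to the edge preceding $h$ on the path, which may be $g$ itself. Next we change the length of $h$ so that $q$ is not on the line of $g$. Finally we turn $e$ out of the plane spanned by $q$ and this line. The lines of $e$ and $g$ are then not coplanar. \qed

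In contrast with Theorem \ref{twrcriterion}, the next lemma does not need global minimality.

\begin{lem}
\label{lempeel}
Let $T$ and $T'$ be locally minimal trees for the same configuration. Suppose that $F(T)=F(T')$ and that $T'$ is in a general position. Then $T=T'$.
\end{lem}

\emph{Proof.} We remove common edges from the two trees step by step. Let $S \subseteq T$ and $S' \subseteq T'$ be subtrees, each consisting of whole edges or of a single vertex, and let $R$ be a set of common vertices of $S$ and $S'$. We call the triple $(S, S', R)$ \emph{admissible} if:
\begin{enumerate}[(i)]
\item every vertex of $S$ outside $R$ is a Steiner point of $T$ and has degree three in $S$, and the same holds for $S'$ and $T'$;
\item every Steiner point of $T'$ which belongs to $R$ has degree at most one in $S'$;
\item $F_S(a)=F_{S'}(a)$ for every $a \in R$;
\item the edges of $T$ outside $S$ are the same as the edges of $T'$ outside $S'$.
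\end{enumerate}
The trees $T$, $T'$ and the set of terminals form an admissible triple. By (i), the leaves of $S$ and of $S'$ belong to $R$. If $S$ is a single vertex, then so is $R$. In this case $S'$ has no edges, and (iv) gives $T=T'$. It is thus enough to show that if $S$ has an edge, then there is an admissible triple with fewer edges.

Let $a$ be any leaf of $S$. By (iii), $F_{S'}(a)$ is a unit vector. By (G1) if $a$ is a terminal, and by (ii) otherwise, $a$ is a leaf of $S'$. Moreover, $S$ and $S'$ leave $a$ in the same direction. We denote by $a'$ the neighbour of $a$ in $S'$. If $a'$ is an interior point of the edge of $S$ at $a$, then $a' \notin R$, and so $a'$ is a Steiner point of $T'$. Note also that all of $S'$, apart from $a$ and the edge $aa'$, lies on the side of this edge containing $a'$.

Now we root $S$ at a point of $R$, and we take a vertex $a$ at the largest combinatorial distance from the root. It is a leaf. Let $p$ be its neighbour in $S$. There are two cases.
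\begin{enumerate}
\item $p \in R$. As $p$ is a vertex of $T'$, it is not an interior point of $aa'$. If $a'$ were an interior point of $ap$, then the line of $aa'$ would contain the vertex $p$, contrary to (G2). Hence $a'=p$. We remove $a$ and the edge $ap$ from both subtrees, and we remove $a$ from $R$.

\item $p \notin R$. Then $p$ is a Steiner point of $T$ and it is adjacent to a second leaf $b$ of $S$. The lines of the edges $aa'$ and $bb'$ are different and they meet at $p$. Suppose that $a'$ is an interior point of $ap$. By (G2), the edge $bb'$ must be incident with $a'$. Then two different lines pass through both $p$ and $a'$, which is impossible. In the same way, $b'$ is not an interior point of $bp$. So both edges $aa'$ and $bb'$ contain $p$. Since $T'$ is embedded, $a'=b'=p$. By (i), $p$ is a Steiner point of $T'$ of degree three in $S'$. We remove $a$, $b$ and the edges $ap$, $bp$ from both subtrees, and we replace $a$ and $b$ with $p$ in $R$.
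\end{enumerate}
In both cases the forces at $p$ agree before the removal and change by the same vector. The new triple is therefore admissible. \qed

Combining the two lemmas, we obtain the higher-dimensional version of the planar theorem on locally minimal trees from \cite{basok}.

\begin{twr}
\label{twrlocal}
Let $d \geq 3$ and $n \geq 2$. There is a non-zero polynomial $Q$ with integer coefficients such that, for every configuration $x \in (\mathbb{R}^d)^n$ with $Q(x) \neq 0$, different locally minimal trees for $x$ have different lengths.
\end{twr}

\emph{Proof.} For a type $\tau$ and $y \in (\mathbb{R}^d)^n$, let $L_{\tau}(y)$ be the smallest total length of the edges over all placements of the Steiner points, with the terminals placed at $y$. Let $T$ be a locally minimal tree for $x$ of type $\tau$. The total length is a convex function of the Steiner points and its gradient vanishes at $T$, so $L_{\tau}(x)=|T|$. Moving the terminals with the Steiner points fixed, we see that $-F(T)$ is a supergradient of $L_{\tau}$ at $x$.

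Suppose that $T$ and $T'$ are locally minimal trees for $x$ of types $\tau$ and $\tau'$, and that $|T|=|T'|$. Then both $-F(T)$ and $-F(T')$ are supergradients of $\min\{L_{\tau}, L_{\tau'}\}$ at $x$. There are finitely many pairs of types. Hence, by Lemma \ref{lemthin}, for almost every $x$ equal lengths imply equal systems of forces. By Lemmas \ref{lemgeneric} and \ref{lempeel}, for almost every $x$ equal systems of forces imply that the trees coincide.

Thus the configurations having two different locally minimal trees of equal length form a null set. This set is defined by a first order formula without parameters, and the polynomial $Q$ is obtained as in the proof of Corollary \ref{coreuclid}. \qed

We do not know which non-smooth strictly convex norms satisfy the conclusion of Theorem \ref{twrmain}. For such a norm an edge no longer determines its force, and the proof of Lemma \ref{lempieces} does not apply. Lemma \ref{lemmany} uses only the fact that segments are unique, so it remains available for this question.

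\end{document}
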